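\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{remark}[subsection]{Remark}

\def\BC{{\mathbb{C}}}
\def\BF{{\mathbb{F}}}
\def\BN{{\mathbb{N}}}
\def\BP{{\mathbb{P}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CF{{\mathcal{F}}}
\def\CL{{\mathcal{L}}}
\def\CM{{\mathcal{M}}}
\def\CR{{\mathcal{R}}}
\def\CV{{\mathcal{V}}}
\def\fW{{\mathfrak{W}}}
\def\bd{{\mathbf{d}}}
\def\bh{{\mathbf{h}}}
\def\bk{{\mathbf{k}}}
\def\bl{{\mathbf{l}}}
\def\bs{{\mathbf{s}}}
\def\vs{{\boldsymbol{\varsigma}}}
\def\bde{{\boldsymbol{\delta}}}
\def\bla{{\boldsymbol{\lambda}}}
\def\oq{{\overline{q}}}
\def\su{{U_q(\dot{\mathfrak{sl}}_n)}}
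\def\uu{{U_q(\dot{\mathfrak{gl}}_n)}}
\def\vac{{|\emptyset\rangle}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Kuznetsov's conjecture without shuffle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\c{t}'s theorem, conjectured by Kuznetsov, which identifies the localized equivariant $K$--theory of affine Laumon spaces with the universal Verma module of $\uu$. The generators act by smooth correspondences, which become Macdonald-type difference operators after localization. We compute the commutators between raising and lowering operators by residues, and all other relations follow by counting dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n \geq 2$ and the line $\ell = \BP^1 \times \{0\}$ in $\BP^1 \times \BP^1$. The points of an affine Laumon space are chains of rank $n$ torsion-free sheaves on this surface, framed at infinity:
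$$
\CF_n(-\ell) \subset \CF_1 \subset \dots \subset \CF_n
$$
There is one such space $\CM_\bd$ for every vector $\bd \in \BN^n$ of second Chern classes, and it is acted on by a torus $T$ of rank $n+2$. Writing $\BF$ for the fraction field of $K_T(\mathrm{pt})$, we set:
$$
K = \bigoplus_{\bd \in \BN^n} K_\bd, \qquad K_\bd = K_T(\CM_\bd) \otimes_{K_T(\mathrm{pt})} \BF
$$
An action of the quantum affine algebra $\su$ on $K$ goes back to Braverman and Finkelberg \cite{BF}. Kuznetsov predicted that the larger algebra $\uu$ should act, and this was established by Negu\c{t} in \cite[Theorem 1.1]{N}. Our purpose is to give a simpler proof of his result:

\begin{theorem}
\label{thm:main}
The algebra $\uu$ acts on $K$ by geometric correspondences, and the resulting module is the universal Verma module.
\end{theorem}

The proof in \cite{N} starts from Tsymbaliuk's action of the quantum toroidal algebra on $K$ (\cite{T}). It then uses two results of \cite{Tor}: the toroidal algebra is a double shuffle algebra, and the latter contains $\uu$. Finally, it matches shuffle elements with correspondences by means of virtual classes and iterated contour integrals. We are not aware of another proof. Shen's extension to special lowest weights \cite{S} takes Theorem \ref{thm:main} as an input, and the algebraic study of the same modules in \cite{BMRT} also goes through the toroidal algebra.

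We use none of these tools, and we do not assume the action of $\su$ either. We only need one family of smooth correspondences $\fW_\bk$, $\bk \in \BN^n$, which was introduced in \cite{N}. The basis vectors $\bk$ give the Drinfeld-Jimbo generators of $\su$, and the vectors $\bk = (k,\dots,k)$ give generators of the complementary Heisenberg algebra; the precise formulas are \eqref{eqn:ef} and \eqref{eqn:g}. There are three steps:

\begin{itemize}
\item It is enough to check the relations between a raising and a lowering generator (Proposition \ref{prop:mixed}).
\item If variables are attached to the rows of partitions instead of their boxes, then $\fW_\bk$ acts by a difference operator with a product formula for its coefficients (Proposition \ref{prop:difference}).
\item The commutators involving a Drinfeld-Jimbo generator follow from the residue theorem in one variable (Proposition \ref{prop:one}). The Heisenberg relation follows from an induction by cancellation of poles, which ends with the $q$--binomial theorem (Proposition \ref{prop:identity}).
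\end{itemize}

Up to rescaling the generators, we obtain the same action as \cite{N}, see Remark \ref{rem:compare}. We do not reprove the separate Theorem 1.2 of \emph{loc.\ cit.}, which concerns more general shuffle elements.

Several of the ideas below are borrowed. The dimension count is the one in \cite{N}, and Proposition \ref{prop:mixed} is a familiar argument from the theory of contragredient algebras. Reducing a commutator to an identity between sums over subsets, and proving the latter by cancelling poles, is the method of Ruijsenaars \cite{R}; related identities appear in \cite{KN} and, as wall-crossing formulas, in \cite{OS}. Analogues of our operators in finitely many variables are known as monopole operators for the cyclic quiver, see \cite{T2} and especially \cite{AHK}. The emergence of a Heisenberg algebra in infinitely many variables is reminiscent of \cite{KMS}, and Claim \ref{claim:vacuum} uses the rigidity argument explained in \cite{O}.

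\section{The quantum affine algebra}

\subsection{}

We work over $\BF = \BQ(u_1,\dots,u_n,q,\oq)$ and set $u_{i+n} = u_i/\oq$. We have $0 \in \BN$, and the entries of vectors in $\BZ^n$ are indexed modulo $n$. Let $\vs^i$ be the $i$--th basis vector, $\bde = (1,\dots,1)$ and $[i;j) = \vs^i + \dots + \vs^{j-1}$.

The algebra $\uu$ is the tensor product of $\su$ with a Heisenberg algebra, with their central elements identified.\footnote{This is the description recalled in \cite[Section 2]{N}, and it quantizes the one in which \cite{FFNR} state the conjecture. For its equivalence with the RTT presentation, which plays no role here, see \cite[Proposition 2.21]{Tor}.} Explicitly, it has \textbf{raising} generators $e_i, P_k$ of degrees $\vs^i, k\bde$ and \textbf{lowering} generators $f_i, P_{-k}$ of the opposite degrees, for $i \in \BZ/n\BZ$ and $k \geq 1$. It also has commuting invertible generators $\psi_1,\dots,\psi_n,c$, with $c$ central. We set $\psi_{i+n} = c\psi_i$ and $\varphi_i = \psi_{i+1}/\psi_i$, and require $\psi_i x \psi_i^{-1} = q^{k_{i-1}-k_i}x$ for $x$ of degree $\bk$. The \textbf{mixed relations} are:
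\begin{align}
&[e_i,f_j] = \delta_i^j \cdot \frac{\varphi_i - \varphi_i^{-1}}{q-q^{-1}}, \qquad [e_i,P_{-k}] = [P_k,f_i] = 0 \label{eqn:mixed1} \\
&[P_k,P_{-l}] = \delta_k^l \, k \cdot \frac{c^k - c^{-k}}{q^k - q^{-k}} \label{eqn:mixed2}
\end{align}
The remaining relations involve only raising or only lowering generators. They are the quantum Serre relations of type $A_{n-1}^{(1)}$ and $[e_i,P_k] = [f_i,P_{-k}] = [P_{\pm k},P_{\pm l}] = 0$.

\subsection{}

The \textbf{universal Verma module} $M$ is generated by a vector $\vac$, subject to the relations that all lowering generators kill $\vac$ and that $\psi_i \vac = (q^i/u_i) \vac$ for all $i \in \BZ$. It is $\BN^n$--graded, and:
\begin{equation}
\label{eqn:cartan}
\psi_i = \frac{q^{i+d_{i-1}-d_i}}{u_i}, \qquad c = q^n \oq \qquad \text{in degree } \bd
\end{equation}
Let $U^+$ be the $\BQ(q)$--algebra generated by the $e_i$. We need three standard facts about it (\cite[3.2, 33.1, 3.1.6 and 1.2.15]{L}):

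\begin{itemize}
\item The triangular decomposition gives $M = U^+ \otimes_{\BQ(q)} \BF[P_1,P_2,\dots]$.
\item $U^+$ has the same graded dimension as the enveloping algebra of the positive part of affine $\mathfrak{sl}_n$.
\item There are $\BQ(q)$--linear endomorphisms $\partial_i,\partial_i'$ of $U^+$ with $[x,f_i] = \partial_i'(x)\varphi_i - \partial_i(x)\varphi_i^{-1}$, and the $\partial_i$ have no common kernel in non-zero degrees.
\end{itemize}

The positive real roots are the $[i;j)$ with $1 \leq i \leq n$, $j > i$ and $j \not\equiv i$. The root $k\bde$ has multiplicity $n-1$, which $P_k$ raises to $n$. Therefore:
\begin{equation}
\label{eqn:character}
\sum_{\bd} z^\bd \dim M_\bd = \prod_{i=1}^n \prod_{j>i} \frac 1{1-z^{[i;j)}}
\end{equation}

\begin{proposition}
\label{prop:mixed}
Let $M'$ be an $\BN^n$--graded vector space with the character \eqref{eqn:character}, on which $\psi_i$ and $c$ act by \eqref{eqn:cartan}. Suppose that operators $e_i,f_i,P_{\pm k}$ on $M'$, of the prescribed degrees, satisfy \eqref{eqn:mixed1}--\eqref{eqn:mixed2}. Then they define an action of $\uu$, and $M' \cong M$.
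\end{proposition}

\begin{proof}
We first show that every non-zero graded submodule of $M$ contains $\vac$. A non-zero vector of minimal degree in it is killed by all lowering generators. Since $P_{-k}$ acts by a non-zero multiple of $\partial/\partial P_k$, this vector is $x\vac$ with $x \in U^+ \otimes \BF$. The conditions $f_i x \vac = 0$ read:
$$
\partial_i(x) - y_i\partial_i'(x) = 0, \qquad \text{where } y_i = q^2u_i^2/u_{i+1}^2 \text{ and } 1 \leq i \leq n
$$
The $y_i$ are algebraically independent over $\BQ(q)$. If $\deg x \neq 0$, this linear system has full column rank at $y_1 = \dots = y_n = 0$, and hence also over $\BF$. Thus $\deg x = 0$, as required.

Now let $v$ span $M'_0$, and let $\mathcal{A}$ be the free algebra on the raising generators. Take $x \in \mathcal{A}$ and a lowering generator $g$. Moving $g$ to the right by means of \eqref{eqn:mixed1}--\eqref{eqn:cartan} produces one element $x' \in \mathcal{A}$ such that both $gxv = x'v$ and $gx\vac = x'\vac$. It follows that $\{x\vac : xv = 0\}$ is a graded submodule of $M$. It does not contain $\vac$, so it is zero. Hence $xv \mapsto x\vac$ is a well-defined graded surjection:
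$$
M' \supset \mathcal{A}v \twoheadrightarrow M
$$
which intertwines all the generators. As $M'$ and $M$ have the same character, $\mathcal{A}v = M'$ and the surjection is bijective. In particular, all relations which hold on $M$ also hold on $M'$.
\end{proof}

\section{Laumon Spaces}

\subsection{}

We will use the chainsaw quiver presentation of $\CM_\bd$, due to \cite{FR}. Let $V$ and $W$ be $\BZ/n\BZ$--graded vector spaces of dimensions $\bd$ and $\bde$, and consider linear maps:
$$
X_i : V_i \to V_i, \qquad Y_i : V_{i-1} \to V_i, \qquad A_i : W_i \to V_i, \qquad B_i : V_{i-1} \to W_i
$$
Call $(X,Y,A,B)$ \textbf{stable} if no proper subspace of $V$ contains $\mathrm{Im}\,A$ and is preserved by $X$ and $Y$. The group $GL_\bd = \prod_i GL(V_i)$ acts freely on stable quadruples, and:
$$
\CM_\bd = \big\{ \text{stable quadruples with } XY - YX + AB = 0 \big\} \big/ GL_\bd
$$
For $1 \leq i \leq n$, the maps $X_i,Y_i,A_i,B_i$ have $T$--weights $q^{-2}$, $\oq^{-2\delta_i^1}$, $u_i^{-2}$, $u_i^2q^{-2}\oq^{-2\delta_i^1}$. To put all vertices on an equal footing, we adjoin $\oq^{1/n}$ to $\BF$ during our computations and write:
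$$
t = q^2, \qquad p = \oq^2, \qquad \rho = p^{1/n}, \qquad v_i = \rho^i u_i^2 = v_{i+n}
$$
For $1 \leq i \leq n$, let $\CV_i$ be $\rho^i$ times the class of the tautological bundle with fiber $V_i$, and extend this notation periodically. Then $X_i,Y_i,A_i,B_i$ and the $i$--th equation take values in bundles whose classes are, respectively:
\begin{equation}
\label{eqn:weights}
\frac{\CV_i\CV_i^\vee}t, \qquad \frac{\CV_i\CV_{i-1}^\vee}{\rho}, \qquad \frac{\CV_i}{v_i}, \qquad \frac{v_i\CV_{i-1}^\vee}{t\rho}, \qquad \frac{\CV_i\CV_{i-1}^\vee}{t\rho}
\end{equation}

\subsection{}
\label{sub:fixed}

The $T$--fixed points are indexed by $n$--tuples $\bla$ of partitions $\lambda^i = (\lambda^i_0 \geq \lambda^i_1 \geq \dots)$, see \cite{FFNR}. At such a point, the boxes of $\bla$ form a basis of $V$, the maps $X$ and $Y$ move a box one step right and up, and $B = 0$. The box $(x,y)$ of $\lambda^i$, where $0 \leq x < \lambda^i_y$, contributes the monomial $v_i\rho^yt^x$ to $\CV_{i+y}$.

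By the localization theorem (\cite[5.10--5.11]{CG}), restriction to the fixed points identifies $K$ with the space of finitely supported functions $\bla \mapsto \alpha(\bla) \in \BF$. A partition is a multiset of columns, and a column of height $j-i$ in $\lambda^i$ has degree $[i;j)$. Thus \emph{the character of $K$ is \eqref{eqn:character}}.

For an integer combination of monomials, write $\wedge(\sum n_\mu \mu) = \prod (1-\mu)^{n_\mu}$. If $\pi : Z \to Z'$ is an equivariant map of smooth varieties with finitely many fixed points, then:
\begin{equation}
\label{eqn:push}
(\pi_*\alpha)(z') = \sum_{z \in Z^T, \ \pi(z) = z'} \alpha(z) \cdot \wedge\big(T^\vee_{z'}Z' - T^\vee_zZ\big)
\end{equation}
For proper $\pi$ this is part of the localization theorem. Otherwise it is the usual definition of $\pi_*$ in localized $K$--theory, which is also the one needed in \cite{N}.

\subsection{}
\label{sub:rows}

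A \textbf{row} is an element $a = (i,y)$ of $\CR = \{1,\dots,n\} \times \BN$. Its \textbf{color} is $\col a = i+y$ mod $n$, and the row above it is $a^+ = (i,y+1)$. We regard $\bla$ as the function $\lambda_a = \lambda^i_y$ on $\CR$, and attach to every row, including the empty ones, the monomial:
\begin{equation}
\label{eqn:x}
x_a = v_i\rho^yt^{\lambda_a}
\end{equation}
This makes sense for any finitely supported function $\bla : \CR \to \BZ$. For a finite set $S \subset \CR$, we let $|S| \in \BN^n$ count its rows of each color and $\#S$ count all of them. We write $S^c = \CR \setminus S$ and $x_S = \prod_{a \in S}x_a$, and $\bla \pm S$ is obtained by adding $\pm 1$ to $\lambda_a$ for all $a \in S$.

A \textbf{family} $U = (U_j)_{j \in \BZ/n\BZ}$ consists of $n$ formal sums of monomials, and we put:
$$
\nabla_jU = U_j - \rho U_{j-1}
$$
A set of rows $C$ will be identified with the family $C_j = \sum_{a \in C, \, \col a = j}x_a$, and a variable $z$ of color $j$ with the family which has $z$ in position $j$ and $0$ elsewhere. Since $x_{a^+} = \rho x_a$ for almost all $a$, the sum $\nabla_jC$ is finite whenever $C$ is finite or cofinite. With the usual notation $\rk(\sum n_\mu\mu) = \sum n_\mu$ and $\det(\sum n_\mu\mu) = \prod \mu^{n_\mu}$, we have:
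\begin{equation}
\label{eqn:rank}
\rk\nabla_jS = s_j - s_{j-1}, \qquad \rk\nabla_jS^c = 1 - s_j + s_{j-1}, \qquad \det\nabla_j\CR = v_jt^{d_j-d_{j-1}}
\end{equation}
if $|S| = \bs$ and $\bla \in \CM_\bd$. Consider the Euler form of the cyclic quiver and its multiplicative version:
$$
\chi(U,U') = \sum_j U'_j(\nabla_jU)^\vee = -\frac 1\rho\sum_j U_j^\vee \, \nabla_{j+1}U', \qquad \kappa(U,U') = \wedge\big({-\chi(U,U')^\vee}\big)
$$
One of the two expressions for $\chi$ is a finite sum as soon as one argument is finite and the other has finite $\nabla_j$. The function $\kappa$ is multiplicative in each argument, and $\kappa(tU,tU') = \kappa(U,U')$. On single variables, it equals:
\begin{equation}
\label{eqn:kappa}
\kappa(z,w) = \begin{cases} 1-\rho z/w & \text{if } \col w = \col z + 1 \\ (1-z/w)^{-1} & \text{if } \col w = \col z \\ 1 & \text{otherwise} \end{cases}
\end{equation}
So for sets of rows, $\kappa(S,C)$ is the product of $\kappa(x_a,x_b)$ over $a \in S$ and $b \in C$, which telescopes if it is infinite. We will only pair disjoint sets of rows, possibly rescaled by powers of $t$. The denominators are then of the form $1-t^mx_a/x_b$ with $a \neq b$, and they never vanish at \eqref{eqn:x}. The numerators may vanish, because:
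\begin{equation}
\label{eqn:zero}
\kappa(x_a,x_{a^+}) = 0 \qquad \text{if } x_{a^+} = \rho x_a
\end{equation}

\section{Geometric Correspondences}

\subsection{}

The following correspondences parametrize pairs of parabolic sheaves $\CF^+_\bullet \subset \CF^-_\bullet$ whose quotient is a sheaf on the line $\{0\} \times \BP^1$. We will only need their quiver description.

\begin{definition}
For $\bk \in \BN^n$, a point of $\fW_\bk$ is a point $(X,Y,A,B)$ of some $\CM_{\bd+\bk}$, with underlying space $V^+$, together with a graded subspace $L \subset V^+$ of dimension $\bk$ such that:
$$
X(L) = 0, \qquad B(L) = 0, \qquad Y(L) \subset L
$$
\end{definition}

Forgetting $L$ gives a proper map $\pi^+$ to $\CM_{\bd+\bk}$, since $\fW_\bk$ is closed in a product of Grassmannian bundles. Passing to $V^- = V^+/L$ gives a map $\pi^-$ to $\CM_\bd$. Put $\CL_i = \CV_i^+ - \CV_i^-$ and $\det\CL = \prod_i\det\CL_i$, and define operators of degrees $\pm\bk$ by:
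$$
D^+_\bk(\alpha) = \pi^+_*\big(\pi^{-*}\alpha\big), \qquad D^-_\bk(\alpha) = \pi^-_*\big((\det\CL)^{-1} \cdot \pi^{+*}\alpha\big)
$$
The next statement is a tangent space computation, which we postpone to the Appendix.

\begin{proposition}
\label{prop:difference}
The variety $\fW_\bk$ is smooth, and in terms of the variables \eqref{eqn:x} of $\bla$:
\begin{align}
(D_\bk^+\alpha)(\bla) &= \sum_{|S| = \bk} \kappa(S,S^c) \, \alpha(\bla - S) \label{eqn:dplus} \\
(D_\bk^-\alpha)(\bla) &= \sum_{|S| = \bk} x_S^{-1}\kappa(S^c,S) \, \alpha(\bla + S) \label{eqn:dminus}
\end{align}
The sums run over all sets of rows of the given size. A coefficient vanishes if the corresponding $\bla \mp S$ is not an $n$--tuple of partitions.
\end{proposition}

\subsection{}
\label{sub:sums}

To compose these operators, let $\omega(U,U') = \kappa(tU,U')\kappa(U',U)$. Directly from the definition:
\begin{equation}
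\label{eqn:symmetry}
\omega(U,U') = \omega(U',tU) = \omega(t^{-1}U',U)
\end{equation}
For a cofinite set of rows $R$ and $\bs \in \BZ^n$, define:
$$
\Phi_\bs(R) = \sum_{S \subset R, \ |S| = \bs} \frac{\omega(S,R \setminus S)}{x_S}, \qquad \Psi_\bs(R) = \sum_{S \subset R, \ |S| = \bs} \frac{t^{\#S}\omega(R \setminus S,S)}{x_S}
$$
Both are $1$ if $\bs = 0$, and $0$ if $\bs \notin \BN^n$. Both sums are finite. Indeed, if $S$ contains a sufficiently high row, then the maximal string of consecutive rows of $S$ through it begins and ends in the range where \eqref{eqn:zero} applies. Its bottom end kills the summand of $\Phi$, and its top end kills that of $\Psi$.

\begin{proposition}
\label{prop:compose}
The expressions $(D^-_\bl D^+_\bk\alpha)(\bla)$ and $(D^+_\bk D^-_\bl\alpha)(\bla)$ are linear combinations of the values $\alpha(\bla - I + J)$, where $I$ and $J$ are disjoint finite sets of rows with $\bk - |I| = \bl - |J|$. If we call this vector $\bs$ and put $R = (I \sqcup J)^c$, then the respective coefficients are:
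$$
\gamma \cdot \Phi_\bs(R) \qquad \text{and} \qquad \gamma \cdot \Psi_\bs(R)
$$
where $\gamma$ depends only on $\bla,I,J$, and equals $1$ if $I = J = \emptyset$.
\end{proposition}

\begin{proof}
The sets in \eqref{eqn:dplus} and \eqref{eqn:dminus} which produce the shift $-I+J$ are $I \sqcup S$ and $J \sqcup S$, for $S \subset R$ with $|S| = \bs$. Put $C = R \setminus S$. In the variables of $\bla$, the contributions of $S$ to the two compositions are:
\begin{gather*}
x_J^{-1}x_S^{-1}\kappa(I+C,J+S) \cdot \kappa(I+tS,tJ+C) \\
\kappa(I+S,J+C) \cdot t^{\#S}x_J^{-1}x_S^{-1}\kappa(t^{-1}I+C,J+t^{-1}S)
\end{gather*}
By multiplicativity, these are the summands of $\Phi_\bs(R)$ and $\Psi_\bs(R)$, each multiplied by $\gamma = x_J^{-1}\kappa(I,J)\kappa(I,tJ)\kappa(I,R)\kappa(R,J)$.
\end{proof}

\subsection{}

It remains to compare $\Phi$ with $\Psi$. If $z$ is a variable of color $j$ and $C$ is a finite or cofinite set of rows, then:
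\begin{equation}
\label{eqn:omega}
\omega(z,C) = \frac{\wedge\big(t\rho z(\nabla_{j+1}C)^\vee\big)}{\wedge\big(z^{-1}\nabla_jC\big)} \ \sim \ \begin{cases} (-t\rho z)^{\rk\nabla_{j+1}C} / \det\nabla_{j+1}C & \text{as } z \to \infty \\ (-z)^{\rk\nabla_jC} / \det\nabla_jC & \text{as } z \to 0 \end{cases}
\end{equation}
By \eqref{eqn:kappa}, all poles of $\omega$ away from $0$ and $\infty$ come from the factors:
\begin{equation}
\label{eqn:poles}
\omega(z,w) = \frac 1{(1-tz/w)(1-w/z)} \qquad \text{for } \col z = \col w
\end{equation}

\begin{proposition}
\label{prop:one}
Write $D_j^\pm = D^\pm_{\vs^j}$. For $1 \leq i,j \leq n$ and $k \geq 1$, we have:
$$
[D_i^+,D_j^-] = \delta_i^j \cdot \frac{1-t}{(t\rho)^j}\big(\psi_{j+1}^2 - \psi_j^2\big), \qquad [D_j^\pm,D^\mp_{k\bde}] = 0
$$
where $\psi_j$ acts on $K$ by \eqref{eqn:cartan}.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:compose}. The terms with $\bs = 0$ cancel in all these commutators, and there are no other terms in $[D_i^+,D_j^-]$ if $i \neq j$. In the remaining cases, we are left with $\bs = \vs^j$.

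Let $F(z) = \omega(z,R)/z$, for $z$ of color $j$. Away from $0$ and $\infty$, the form $F(z)dz/z$ can only have simple poles at the distinct points $x_a$ and $x_a/t$, for $a \in R$ of color $j$. By \eqref{eqn:poles} and \eqref{eqn:symmetry}, the residues there are:
$$
\frac{\omega(a,R \setminus a)}{(1-t)x_a} \qquad \text{and} \qquad -\frac{t \, \omega(R \setminus a,a)}{(1-t)x_a}
$$
If $F$ is regular at $0$ and $\infty$, the residue theorem therefore gives:
$$
\Phi_{\vs^j}(R) - \Psi_{\vs^j}(R) = (1-t)\big(F(\infty) - F(0)\big)
$$
For $[D_j^\pm,D^\mp_{k\bde}]$, we have $|R^c| = k\bde - \vs^j$. Then $\rk\nabla_{j+1}R = 0$ and $\rk\nabla_jR = 2$, so $F(\infty) = F(0) = 0$ by \eqref{eqn:omega}. For $[D_j^+,D_j^-]$, we have $R = \CR$ and $\gamma = 1$. Both ranks are $1$, and $\det\nabla_j\CR = (t\rho)^j\psi_j^{-2}$ for all $j \in \BZ$ by \eqref{eqn:rank}. Hence $F(\infty) = -(t\rho)^{-j}\psi_{j+1}^2$ and $F(0) = -(t\rho)^{-j}\psi_j^2$. The commutator is multiplication by $\Psi_{\vs^j}(\CR) - \Phi_{\vs^j}(\CR)$, which gives the stated formula.
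\end{proof}

\subsection{}

For the Heisenberg relation, put $\theta = (-1)^nv_1 \cdots v_n$ and:
$$
\phi(z) = \sum_{r=0}^\infty \phi_rz^r = \exp\left(\sum_{k=1}^\infty \frac{t^{nk}-1}{1-p^k} \cdot \frac{z^k}k\right)
$$
The following identity will be proved in the Appendix.

\begin{proposition}
\label{prop:identity}
If $|R^c| + 2\bs = N\bde$ for an integer $N$, then:
\begin{equation}
\label{eqn:identity}
\Phi_\bs(R) = \sum_{r \geq 0} \phi_r \, \theta^{-r}p^{r(r+1-N)} \, \Psi_{\bs-r\bde}(R)
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi_i$ and $c$ act on $K$ by \eqref{eqn:cartan}. For $1 \leq i \leq n$ and $k \geq 0$, set:
\begin{align}
e_i &= \psi_{i+1}^{-1}D_i^+, & f_i &= \frac{(t\rho)^i}{(1-t)(q-q^{-1})}D_i^-\psi_i^{-1} \label{eqn:ef} \\
G_k &= p^{\binom k2}D^+_{k\bde}, & G_{-k} &= \theta^kp^{\binom k2}D^-_{k\bde} \label{eqn:g}
\end{align}
The powers of $\rho$ in $(t\rho)^i$ and $\theta^k$ cancel those in $(\det\CL)^{-1}$, so all these operators are defined over $\BF$ itself.

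In the product $f_je_i$, move $\psi_{i+1}^{-1}$ to the far left and $\psi_j^{-1}$ to the far right. This creates the factors $q^{\pm(\delta_{i+1}^j - \delta_i^j)}$ (indices modulo $n$), which cancel. Therefore:
$$
[e_i,f_j] = \frac{(t\rho)^j}{(1-t)(q-q^{-1})} \, \psi_{i+1}^{-1}[D_i^+,D_j^-]\psi_j^{-1} = \delta_i^j \cdot \frac{\varphi_i - \varphi_i^{-1}}{q-q^{-1}}
$$
by Proposition \ref{prop:one}. The same Proposition gives $[e_i,G_{-k}] = [G_k,f_i] = 0$, because operators of degree $\pm k\bde$ commute with all $\psi_i$.

Next, apply Proposition \ref{prop:compose} with $\bk = k\bde$ and $\bl = l\bde$. We always have $|R^c| + 2\bs = (k+l)\bde$, so Proposition \ref{prop:identity} yields:
$$
D^-_{l\bde}D^+_{k\bde} = \sum_{r=0}^{\min(k,l)} \phi_r \, \theta^{-r}p^{r(r+1-k-l)} \, D^+_{(k-r)\bde}D^-_{(l-r)\bde}
$$
Since $\binom{k-r}2 + \binom{l-r}2 = \binom k2 + \binom l2 + r(r+1-k-l)$, the series $G_\pm(z) = \sum_{k \geq 0}G_{\pm k}z^k$ satisfy:
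$$
G_-(w)G_+(z)G_-(w)^{-1} = \phi(zw)G_+(z)
$$
Taking logarithms, we see that the derivation $[\log G_+(z), - ]$ sends $G_-(w)$ to the scalar multiple $-\log\phi(zw) \cdot G_-(w)$. Hence it sends $\log G_-(w)$ to $-\log\phi(zw)$. Note that this step does not require the $G_k$ to commute with each other. If we write $\log G_\pm(z) = \sum_{k \geq 1}H_{\pm k}z^k/k$, we obtain:
$$
[H_k,H_{-l}] = \delta_k^l \, k \cdot \frac{t^{nk}-1}{p^k-1}, \qquad [e_i,H_{-k}] = [H_k,f_i] = 0
$$
Thus all the mixed relations hold, with:
$$
P_k = H_k, \qquad P_{-k} = \frac{p^k-1}{t^{nk}-1} \cdot \frac{c^k-c^{-k}}{q^k-q^{-k}} \cdot H_{-k}
$$
By Subsection \ref{sub:fixed}, the character of $K$ is \eqref{eqn:character}. So Proposition \ref{prop:mixed} shows that $\uu$ acts on $K$, and that $K \cong M$. The action is geometric: the $G_{\pm k}$ generate the same algebra as the $P_{\pm k}$, and on each $K_\bd$, every operator in \eqref{eqn:ef}--\eqref{eqn:g} is a scalar multiple of the one given by a line bundle on a smooth correspondence $\fW_\bk$.
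\end{proof}

\begin{remark}
\label{rem:compare}
The variety $\fW_{\vs^i}$ is the simple correspondence $\mathfrak{Z}_i$ of \cite{N}. Comparing the twists by line bundles shows that \eqref{eqn:ef} and \eqref{eqn:g} are scalar multiples of the operators by which the Drinfeld-Jimbo generators and the group-like Heisenberg generators act in \emph{loc.\ cit.} Hence the two actions agree up to rescaling the generators.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:difference}]
Fix $L \subset V^+$ and the projection $\mathrm{pr} : V^+ \to V^-$. The quadruples in question are $(\bar X\,\mathrm{pr},Y,A,\bar B\,\mathrm{pr})$, where $\bar X : V^- \to V^+$, $\bar B : V^- \to W$ and $Y$ preserves $L$. Let $X^-,Y^-$ be the induced endomorphisms of $V^-$. Then $\fW_\bk$ is the quotient, by the free action of the stabilizer of $L$, of the set of stable solutions to:
$$
\bar XY^- - Y\bar X + A\bar B = 0 \ \in \ \bigoplus_i \Hom(V^-_{i-1},V^+_i)
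$$
Suppose that $\xi \in \bigoplus_i\Hom(V_i^+,V^-_{i-1})$ is orthogonal, for the trace pairing, to the image of the differential of this equation. Varying $\bar B$ gives $\xi A = 0$, and varying $\bar X$ gives $\xi Y = Y^-\xi$. Varying $Y$ by maps which vanish on $L$ gives $\xi X = X^-\xi$. So $\ker\xi$ contains $\mathrm{Im}\,A$ and is preserved by $X$ and $Y$, and stability forces $\xi = 0$. The differential is therefore surjective, and $\fW_\bk$ is smooth.

We may now read off the tangent bundle from \eqref{eqn:weights}. Let $O$ be the family of all rows of $\bla = \emptyset$, so that $\nabla_jO = v_j$. The maps $\bar X$ minus the equations contribute $t^{-1}\chi(\CV^-,\CV^+)$. The maps $Y$ minus the Lie algebra of the stabilizer of $L$ contribute $-\chi(\CV^-,\CV^+) - \chi(\CL,\CL)$. Adding $A$ and $\bar B$, we find:
$$
T\fW_\bk = (t^{-1}-1)\chi(\CV^-,\CV^+) - \chi(\CL,\CL) + \chi(O,\CV^+) - t^{-1}\chi(\CV^-,O)
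$$
The case $L = 0$ is the tangent bundle of the affine Laumon space. Subtracting, and using $\CV^+ = \CV^- + \CL$, we get:
\begin{equation}
\label{eqn:relative}
T\fW_\bk - \pi^{+*}T\CM_{\bd+\bk} = \chi(t\CL,C), \qquad T\fW_\bk - \pi^{-*}T\CM_\bd = \chi(C,\CL)
\end{equation}
where $C = O - (1-t)\CV^+ - t\CL = O - (1-t)\CV^- - \CL$.

At a fixed point of $\fW_\bk$, the subspace $L$ is spanned by boxes, because these have distinct weights. Since $X(L) = 0$, there is at most one such box in each row. So the fixed points are the pairs of $n$--tuples of partitions $\bla^+ = \bla^- + S$ with $|S| = \bk$. Summing a geometric progression along each row shows that $O - (1-t)\CV^\pm$ restricts to the family of all rows of $\bla^\pm$. Moreover, the family $S$ is the restriction of $t\CL$ in the variables of $\bla^+$, and of $\CL$ in the variables of $\bla^-$. In either case, $C$ restricts to $S^c$. Substituting \eqref{eqn:relative} into \eqref{eqn:push} gives \eqref{eqn:dplus} and \eqref{eqn:dminus}, with the sums restricted to those $S$ for which $\bla \mp S$ consists of partitions.

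For any other $S$, there is a row $a$ with $\lambda_a = \lambda_{a^+}$ such that $a \in S$, $a^+ \notin S$ in the case of \eqref{eqn:dplus}, or $a \notin S$, $a^+ \in S$ in the case of \eqref{eqn:dminus}. The coefficient then vanishes by \eqref{eqn:zero}.
\end{proof}

We will reduce Proposition \ref{prop:identity} to the following special case.

\begin{claim}
\label{claim:vacuum}
For $\bla = \emptyset$, we have $\Phi_{k\bde}(\CR) = \phi_k \, \theta^{-k}p^{k-k^2}$, and $\Psi_\bs(\CR) = 0$ for all $\bs \neq 0$.
\end{claim}

\begin{proof}
Here \eqref{eqn:zero} applies to all rows. This proves the statement about $\Psi$, and shows that only the sets $S = \{(i,y) : y < h_i\}$ with $\bh \in \BN^n$ contribute to $\Phi$. For such a set:
$$
\nabla_jS^c = \sum_{i \, : \, i+h_i \equiv j}v_i\rho^{h_i}
$$
By \eqref{eqn:rank}, the condition $|S| = k\bde$ means that $\sum h_i = nk$ and that $\sigma(i) = i+h_i$ mod $n$ is a permutation of $\{1,\dots,n\}$. Then $\nabla_jS^c$ is a single monomial $z_j$, with $z_{\sigma(i)} = v_i\rho^{h_i}$. By \eqref{eqn:omega}, the corresponding summand of $\Phi_{k\bde}(\CR)$ is:
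$$
\prod_{a \in S}\frac 1{z_{\col a+1}} \cdot \frac{z_{\col a+1} - t\rho x_a}{x_a - z_{\col a}} = \frac{p^{k-k^2}}{(v_1 \cdots v_n)^k} \cdot E_\bh
$$
where:
$$
E_\bh = \prod_{i \, : \, h_i > 0}\left[\frac{(1-t)v_i}{v_i-z_i}\prod_{y=1}^{h_i-1}\frac{z_{i+y} - tv_i\rho^y}{v_i\rho^y - z_{i+y}}\right]
$$
Indeed, $z_1 \cdots z_n = p^kv_1 \cdots v_n$, and the numerator for $a = (i,h_i-1)$ is $(1-t)v_i\rho^{h_i}$. We must show that $E = \sum_\bh E_\bh$ equals $(-1)^{nk}\phi_k$.

First, $E$ is a Laurent polynomial in $v_1,\dots,v_n$ over $\BQ(t,\rho)$. By Proposition \ref{prop:compose}, we have $\Phi_{k\bde}(\CR) = D^-_{k\bde}D^+_{k\bde}(1)$, where $1 \in K_0$. Up to a power of $\rho$, this is the push-forward to a point of a non-localized class on $Z = (\pi^-)^{-1}(\CM_0)$, because $\pi^+$ is proper. On $Z$ we have $L = V^+$, so $Z$ is the space of stable pairs $(Y,A)$ modulo $GL_{k\bde}$. This is a GIT quotient, projective over the spectrum of the ring of invariants (\cite{K}). The invariants do not involve $A$, since scalar matrices rescale $A$ and fix $Y$. Homogeneous generators of this ring thus give a proper equivariant map from $Z$ to a vector space whose weights are non-trivial powers of $\rho$. Pushing forward in two steps, we see that $\Phi_{k\bde}(\CR)$ is a Laurent polynomial divided by factors $1-\rho^m$.

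Each fraction in $E_\bh$ has a finite limit when any one $v_i$ tends to $0$ or $\infty$. Hence $E$ does not depend on the $v_i$, and we may compute it in the limit $v_1 \ll \dots \ll v_n$. If $\sigma \neq \mathrm{id}$, choose $i$ with $\sigma^{-1}(i) > i$. Then $h_i > 0$ and $v_i/(v_i-z_i) \to 0$, so $E_\bh \to 0$. If $\sigma = \mathrm{id}$, then $h_i = nm_i$ and $z_i = v_ip^{m_i}$. In the $i$--th bracket, each color $j \neq i$ occurs as $i+y$ exactly $m_i$ times, and its fractions tend to $-t$ for $j < i$ and to $-1$ for $j > i$. The other fractions in the bracket have product $\prod_{l=1}^{m_i}(p^{l-1}-t)/(1-p^l)$. Thus:
$$
(-1)^{nk}E = \sum_{m_1+\dots+m_n = k} \ \prod_{i=1}^n\prod_{l=1}^{m_i}\frac{t^i - t^{i-1}p^{l-1}}{1-p^l}
$$
The $q$--binomial theorem (\cite[Section 1.3]{GR}) says that:
$$
\sum_{m=0}^\infty z^m\prod_{l=1}^m\frac{t^i - t^{i-1}p^{l-1}}{1-p^l} = \exp\left(\sum_{r=1}^\infty\frac{t^{ir} - t^{(i-1)r}}{1-p^r} \cdot \frac{z^r}r\right)
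$$
The product of these series over $1 \leq i \leq n$ is $\phi(z)$, which proves the Claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:identity}]
We prove \eqref{eqn:identity} when finitely many of the $x_a$ are independent variables, which we call \textbf{free}, and all the others are $x_{(i,y)} = v_i\rho^y$. The definitions, the finiteness of the sums and the rank formulas in \eqref{eqn:rank} are unaffected. No denominator vanishes at \eqref{eqn:x}, so this implies the Proposition by specialization. For the same reason, we are allowed to make any finite number of further variables free.

Let $\Delta_\bs(R)$ be the left-hand side of \eqref{eqn:identity} minus the right-hand side. It is zero if $\bs \notin \BN^n$, and we argue by induction on $s_1 + \dots + s_n$. Fix a free variable $x$, of color $j$, and regard $\Delta_\bs(R)$ as a rational function of $x$.

\emph{Step 1: $\Delta_\bs(R)$ is a Laurent polynomial in $x$.} By \eqref{eqn:poles}, its poles away from $0$ and $\infty$ are at most simple, and they lie at $x_b = x_a$ or $x_b = tx_a$, where $a \neq b$ are rows of $R$ of color $j$ and one of $x_a,x_b$ is $x$. Only the sets $S$ which contain exactly one of $a,b$ can contribute to such a pole. Put $R' = R \setminus \{a,b\}$, and let $R' = S' \sqcup C'$ with $S'$ finite. The summand of $\Phi(R)$ for $S = S' \sqcup a$ is the summand of $\Phi(R')$ for $S'$, multiplied by:
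\begin{equation}
\label{eqn:factor1}
\omega(a,b) \cdot x_a^{-1} \, \omega(a,C') \, \omega(S',b)
\end{equation}
The summand of $\Psi(R)$ for $S = S' \sqcup b$ is the summand of $\Psi(R')$ for $S'$, multiplied by:
\begin{equation}
\label{eqn:factor2}
\omega(a,b) \cdot tx_b^{-1} \, \omega(C',b) \, \omega(a,S')
\end{equation}
The other relevant summands are obtained by exchanging $a$ and $b$. At $x_b = x_a$, the function $\omega(a,b) + \omega(b,a)$ is regular, so the residues cancel in pairs. At $x_b = tx_a$, only $\omega(a,b)$ is singular, and by \eqref{eqn:symmetry} its cofactors in \eqref{eqn:factor1} and \eqref{eqn:factor2} both become $x_a^{-1}\omega(a,R')$. This does not depend on $S'$, so the residue of $\Delta_\bs(R)$ is a multiple of $\Delta_{\bs-\vs^j}(R')$. The pair $(R',\bs-\vs^j)$ satisfies the hypothesis with the same $N$, so the residue vanishes by induction.

\emph{Step 2: the exponents of $x$ which occur are at least $s_j-s_{j-1}$ and at most $s_{j+1}-s_j$.} All the sets $S$ in \eqref{eqn:identity} have $|S| \equiv \bs$ and $|R^c| + |S| \equiv -\bs$ modulo $\BZ\bde$. So for every $i$, \eqref{eqn:rank} gives:
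$$
\rk\nabla_iS = s_i - s_{i-1}, \qquad \rk\nabla_i(R \setminus S) = 1 + s_i - s_{i-1}
$$
By \eqref{eqn:symmetry}, each summand depends on $x$ only through one factor $\omega(z,S)$ or $\omega(z,R \setminus S)/z$, where $z$ is $x$ or $x/t$. By \eqref{eqn:omega}, either factor is $O(x^{s_{j+1}-s_j})$ at $\infty$ and $O(x^{s_j-s_{j-1}})$ at $0$.

\emph{Step 3: conclusion.} If $\bs \notin \BZ\bde$, choose $j$ with $s_j$ maximal and $s_{j+1} < s_j$, and take a free variable of this color. The range of exponents in Step 2 is empty, so $\Delta_\bs(R) = 0$.

If $\bs = k\bde$, then Steps 1 and 2 show that $\Delta_\bs(R)$ is independent of all the free variables. Moreover, $|R^c| = m\bde$ with $m = N-2k$. The set $R^\circ = \{(i,y) : y \geq m\}$ also omits $m$ rows of each color, so there is a color-preserving bijection $R \to R^\circ$ which moves finitely many rows. We may assume that the variables of these rows are free, and specialize the free variables so that $(x_a)_{a \in R}$ becomes $(v_i\rho^y)_{(i,y) \in R^\circ}$. These are the variables of all the rows of $\bla = \emptyset$, with $v_i$ replaced by $\rho^mv_{i-m}$, and hence with $\theta$ replaced by $p^m\theta$. By Claim \ref{claim:vacuum}, only the term $r = k$ survives on the right of \eqref{eqn:identity}, and:
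$$
\Delta_{k\bde}(R) = \phi_k \, (p^m\theta)^{-k}p^{k-k^2} - \phi_k \, \theta^{-k}p^{k(k+1-m-2k)} = 0
$$
This completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} G. Arutyunov, L. Hardi, R. Klabbers, \emph{Quantum trigonometric spin Ruijsenaars--Schneider models from $K$--theoretic Coulomb branches}, arXiv:2607.28043.

\bibitem{BMRT} M. Bershtein, E. Mukhin, L. Rybnikov, A. Trufanov, \emph{Athinization of irreducible $\widehat{\mathfrak{gl}}_n$--modules with dominant highest weights}, arXiv:2607.07653.

\bibitem{BF} A. Braverman, M. Finkelberg, \emph{Finite difference quantum Toda lattice via equivariant $K$--theory}, Transform. Groups 10 (2005).

\bibitem{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{FFNR} B. Feigin, M. Finkelberg, A. Negu\c{t}, L. Rybnikov, \emph{Yangians and cohomology rings of Laumon spaces}, Selecta Math. 17 (2011).

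\bibitem{FR} M. Finkelberg, L. Rybnikov, \emph{Quantization of Drinfeld Zastava in type A}, J. Eur. Math. Soc. 16 (2014).

\bibitem{GR} G. Gasper, M. Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem{KN} Y. Kajihara, M. Noumi, \emph{Multiple elliptic hypergeometric series. An approach from the Cauchy determinant}, Indag. Math. 14 (2003).

\bibitem{KMS} M. Kashiwara, T. Miwa, E. Stern, \emph{Decomposition of $q$--deformed Fock spaces}, Selecta Math. 1 (1995).

\bibitem{K} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem{L} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{N} A. Negu\c{t}, \emph{Affine Laumon spaces and a conjecture of Kuznetsov}, arXiv:1811.01011.

\bibitem{Tor} A. Negu\c{t}, \emph{Quantum toroidal and shuffle algebras}, arXiv:1302.6202.

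\bibitem{OS} R. Ohkawa, J. Shiraishi, \emph{$K$--theoretic wall-crossing formulas and multiple basic hypergeometric series}, arXiv:2402.04571.

\bibitem{O} A. Okounkov, \emph{Lectures on $K$--theoretic computations in enumerative geometry}, arXiv:1512.07363.

\bibitem{R} S. Ruijsenaars, \emph{Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Comm. Math. Phys. 110 (1987).

\bibitem{S} C. Shen, \emph{Affine Laumon space and contragredient dual Verma module of $U_q(\widehat{\mathfrak{gl}}_n)$}, arXiv:2402.08613.

\bibitem{T} A. Tsymbaliuk, \emph{Quantum affine Gelfand--Tsetlin bases and quantum toroidal algebra via $K$--theory of affine Laumon spaces}, Selecta Math. 16 (2010).

\bibitem{T2} A. Tsymbaliuk, \emph{Difference operators via GKLO-type homomorphisms: shuffle approach and application to quantum $Q$--systems}, arXiv:2207.02804.

\end{thebibliography}

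\end{document}
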